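# Exactly Uniform SAT Witness Generation with an Optimal Number of Solver Calls

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Hashing-based generators sample the solutions of a Boolean constraint by adding random XOR constraints and calling a SAT solver. The known generators of this kind are only approximately uniform. We present one that is exactly uniform and never fails. For $n$ sampling variables, it produces $k$ independent witnesses with $\log_2 n+O(k)$ solver calls in expectation. For one witness, this is optimal among black-box generators up to an additive constant. A second generator achieves any tolerance $\varepsilon$ with $\log_2 n+O(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ calls in the worst case, improving the previous linear dependence on $1/\varepsilon$. We also show that XOR-based generators that discard overfull cells need $\Omega(n)$ calls in the worst case to be exactly uniform.

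## 1. Introduction

In constrained-random verification, a design is simulated on random solutions of a constraint that describes its legal inputs. The location of a bug is not known in advance, so no solution should be favoured over another. The solutions, called *SAT witnesses*, are accessible mainly through a SAT solver, and solver calls dominate the cost of producing them. It is therefore natural to ask how many calls uniformity requires.

Chakraborty, Meel and Vardi [5] showed that random XOR constraints give two-sided guarantees of uniformity on very large formulas. Their generator, UniGen, succeeds with probability at least $0.62$, but its tolerance $\varepsilon$ must exceed $1.71$. Delannoy and Meel [7] later gave UniSamp, which achieves every $\varepsilon>0$ with $O(\varepsilon^{-1}+\log n\log\varepsilon^{-1})$ calls. To our knowledge, this is the best previous bound for XOR-based generation. Exact uniformity was obtained by Bellare, Goldreich and Petrank [2], but with $n$-wise independent hashing and queries that contain many copies of the formula.

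This paper shows that the tolerance can be removed altogether. Our algorithm, ExactGen, returns every witness with exactly the same probability. It makes $\log_2 n+O(1)$ expected calls for the first witness and $O(1)$ for each further one (Theorem 1). Each call involves one copy of the formula, some XOR constraints and at most one blocking clause. The analysis uses only pairwise independence. No black-box generator can save more than an additive constant on the first witness, even if it is allowed tolerance $1$ (Theorem 3).

One would also like the bound to hold on every execution. We come close when $\varepsilon>0$: the additional worst-case cost is sublogarithmic in $1/\varepsilon$ (Theorem 2). For $\varepsilon=0$, we prove that a logarithmic worst-case bound is impossible for generators that discard overfull cells, as UniGen and ours do (Theorem 4). Our results are theoretical. The constants are not optimized, and we report no experiments.

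## 2. Notation and Preliminaries

Logarithms are to base $2$. Let $F$ be a satisfiable CNF formula and let $S$ be a set of $n\ge1$ of its variables. Let $R\subseteq\{0,1\}^n$ be the projection of the satisfying assignments onto $S$. We call the elements of $R$ *witnesses*, and write
$$N=|R|,\qquad \ell=\lceil\log N\rceil .$$
If $S$ is an independent support, meaning that its values determine the rest of a satisfying assignment, then sampling from $R$ is the same as sampling satisfying assignments. We do not need to assume this.

A *generator* outputs a witness or the failure symbol $\bot$. It has *tolerance* $\varepsilon\ge0$ if every $y\in R$ satisfies
$$\frac1{(1+\varepsilon)N}\le \Pr[\text{output}=y\mid \text{output}\ne\bot]\le\frac{1+\varepsilon}{N}.$$
It is *exactly uniform* if it has tolerance $0$.

A *solver call* submits $F\wedge\psi$, where $\psi$ is a constraint on $S$. It returns an arbitrary solution, or reports that there is none. A *cell* is the solution set of a system of XOR constraints on $S$, that is, a possibly empty affine subspace of $\mathbb F_2^n$. For a cell $C$ and an integer $\tau\ge1$, the query $\mathsf{Cell}(C,\tau)$ returns $R\cap C$ if $|R\cap C|<\tau$, and returns "overflow" otherwise. With blocking clauses, it costs $\min(|R\cap C|+1,\tau)$ solver calls. Our algorithms use only $\tau=1$ and $\tau=2$.

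Let $H=(h_1,h_2,\dots)$ be independent, uniformly random affine functions from $\mathbb F_2^n$ to $\mathbb F_2$, drawn as needed. The *random cell of level $j$*, and the *random cell of level $j$ through $y$*, are
$$C_j(H)=\{x: h_i(x)=0 \text{ for } i\le j\},\qquad C_j(H,y)=\{x:h_i(x)=h_i(y)\text{ for }i\le j\}.$$
We call a cell $C$ *vacant* if $R\cap C=\emptyset$, and say that it *isolates* $y$ if $R\cap C=\{y\}$. Put
$$e_j=\Pr[C_j(H)\text{ is vacant}],\qquad p_j(y)=\Pr[C_j(H,y)\text{ isolates }y].$$
Finally, $\mathsf{Depth}(H)$ is the largest $j\in\{0,\dots,n\}$ such that $C_j(H)$ is not vacant. The cells are nested, so binary search finds it with $\lceil\log(n+1)\rceil$ calls.

## 3. Related Work

Hashing was used for approximate counting by Stockmeyer [18] and for witness isolation by Valiant and Vazirani [19]. Jerrum, Valiant and Vazirani [12] reduced almost-uniform generation to approximate counting. For fixed tolerance, their method makes $O(n^2\log n)$ oracle calls (see [3, 7]). The exact generator of [2] runs in worst-case polynomial time relative to an NP oracle. It asks the oracle to certify that all cells are small, which takes a query containing many copies of $F$. Queries of that kind lie outside the model considered here.

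Gomes, Sabharwal and Selman [8] brought XOR-based sampling to SAT solvers. UniGen [5] added two-sided guarantees and the restriction of hashing to an independent support, which we retain. Its successors [4, 17] improve throughput but keep a tolerance bounded away from zero. UniSamp [7] allows arbitrarily small tolerance by enumerating cells of size about $1/\varepsilon$, and uses 3-wise independence. Logarithmic search over nested cells, which we also use, appears in [6].

Our correction step is a *Bernoulli factory*, a procedure that turns coins of unknown bias into a coin whose bias is a prescribed function of theirs [13, 15]. The factory below is a variant of Huber's constructions [10, 11], and we claim no novelty for it. Ratios of unknown biases are also treated in [15, 16]. Factories have been used in samplers for hard spheres [1] and random $k$-SAT [9]. What is new here is a proposal and a pair of coins for which division is valid for every formula, without a certified estimate of $N$.

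Stockmeyer [18] proved a logarithmic lower bound for counting with a decision oracle. Chakraborty, Chakraborty, Kumar and Meel [3] proved a bound of $\tilde\Omega(\log n)$ for counting with an oracle that returns witnesses. Theorem 3 is a short adaptation of Stockmeyer's decision-tree argument to generation. Theorem 4 needs a different, algebraic argument.

## 4. The ExactGen Algorithm

A random cell of level $m$ isolates $y$ with probability $2^{-m}p_m(y)$. The factor $p_m(y)$ depends on the position of $y$ within $R$, and is the source of bias. Although we cannot compute it, we can flip a coin of bias $p_m(y)$ by drawing a fresh cell through $y$. This suggests accepting $y$ with probability proportional to $1/p_m(y)$.

The difficulty is that $m$ comes from a randomized estimate of $N$. With positive probability it is far too small, and then $p_m(y)$ can be tiny or zero. An exact generator must remain unbiased on this event too.

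We make two changes. First, the proposal keeps adding XOR constraints until at most one witness remains. It then returns $y$ with probability exactly $2^{-m}b_y$, where
$$b_y=\sum_{g\ge0}2^{-g-1}p_{m+g}(y).$$
Second, we replace the constant in the numerator of the acceptance probability by another unknown quantity,
$$a=\frac1{128}\sum_{g\ge0}2^{-g-1}e_{m+g}^2 .$$
This does not depend on $y$, and it shrinks at the same rate as $b_y$ when $m$ is too small. In fact $a\le b_y/8$ for every $R$, $m$ and $y$. Accepting with probability $a/b_y$ therefore gives each witness probability $2^{-m}a$. A poor choice of $m$ increases the cost but leaves the distribution unchanged.

In the pseudocode, $G$ is a fresh random integer with $\Pr[G=g]=2^{-g-1}$ for $g\ge0$.

**Algorithm 1.** $\mathsf{ExactGen}(F,S,k)$

```
1  draw independent H1, H2, H3
2  L1 ← Depth(H1), by binary search
3  L2 ← Depth(H2) and L3 ← Depth(H3), by linear search from level L1
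4  m ← median(L1, L2, L3)
5  repeat until k witnesses have been output:
6      y ← Propose(m)
7      if y ≠ ⊥ and Quotient(RefCoin(m), IsoCoin(m,y)) = 1, output y

Propose(m):    draw H; j ← m
               while C_j(H) contains at least two witnesses: j ← j+1
               return the witness in C_j(H), or ⊥ if there is none

IsoCoin(m,y):  draw G and H; heads iff C_{m+G}(H,y) isolates y

RefCoin(m):    draw G, H and H'
               if C_{m+G}(H) and C_{m+G}(H') are both vacant,
               heads with probability 1/128; in all other cases tails
```

**Algorithm 2.** $\mathsf{Quotient}(A,B)$, where $A$ and $B$ are coins that can be flipped repeatedly

```
1  r ← 1; i ← 0; γ ← 1
2  loop:
3      with probability 1/2: flip A; on heads, r ← r−1
4      otherwise: flip B; on heads, with probability 1/γ, r ← r+1
5      if r = 0, return 1
6      if r = 4^(i+1):
7          i ← i+1; γ ← (1+2^(−i))·γ
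8          with probability 1 − (1+2^(−i))^(−r), return 0
```

Lines 1–4 of Algorithm 1 estimate $\ell$ and are executed once per formula. The median is needed because an error of $d$ in the estimate costs a factor $O(2^d)$. Taking the median of three reduces the probability of such an error to $O(4^{-d})$. The coins $\mathsf{RefCoin}$ and $\mathsf{IsoCoin}$ have biases $a$ and $b_y$, and Algorithm 2 divides one by the other.

***Implementation issues:*** Each flip of either coin takes at most two solver calls. All auxiliary probabilities are rational and can be realized exactly from fair bits. The algorithm never uses the witnesses found in an overfull cell, so it does not matter which solution the solver chooses to return.

***Guarantees:*** All proofs are in the Appendix.

**Theorem 1.** *For every satisfiable $F$, every $S$ and every $k\ge1$, $\mathsf{ExactGen}(F,S,k)$ halts with probability $1$ and outputs $k$ independent witnesses, each exactly uniform on $R$. The expected number of solver calls is at most $\log n+O(k)$, with an absolute implied constant. The expected running time, relative to the solver, is $k\cdot\mathrm{poly}(n,|F|)$.*

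In comparison with the main theorem of [5], the tolerance falls from above $1.71$ to $0$, and the success probability rises from $0.62$ to $1$. In comparison with [7], the cost no longer involves a tolerance. The bound is on expected cost, however, so we next give a version with a fixed budget.

***Trading worst-case cost with uniformity:*** Algorithm 3 first tests whether its level is far too small. It then approximates the reciprocal of $p_m(y)$ with a fixed number of flips.

**Algorithm 3.** $\mathsf{BoundedGen}(F,S,\varepsilon)$

```
1  s ← least integer ≥ 5 with (s/2 − 2)·4^s ≥ log(1/ε) + 17;  t ← 4^s
2  draw H; j ← Depth(H) + 7; m ← j + 2s
3  repeat for 2^14 rounds:
4      draw 2t random cells of level j;
       if fewer than t are vacant, end this round
5      draw up to t random cells of level m, stopping at the first that
       isolates some witness y; if none does, end this round
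6      draw t−1 random cells of level m through y;
       X ← the number of them that isolate y
7      with probability min(1, t/(2(X+1))), return y
8  return ⊥
```

**Theorem 2.** *Let $0<\varepsilon\le1$ and $\Lambda=\log(4/\varepsilon)$. Then $\mathsf{BoundedGen}(F,S,\varepsilon)$ has tolerance $\varepsilon$ and succeeds with probability at least $0.64$. On every execution, it makes at most*
$$\log n+O(\Lambda/\log\Lambda)$$
*solver calls.*

For example, when $\varepsilon=1/n$ this is $(1+o(1))\log n$ calls, whereas the bound of [7] is linear in $n$.

## 5. Lower Bounds

A *black-box generator* knows $n$ and learns about $R$ only through solver calls, in which $\psi$ may be arbitrary. Its guarantees must hold for every nonempty $R\subseteq\{0,1\}^n$ and all valid solver answers. This is Stockmeyer's query model with an oracle that returns witnesses, as in [3].

**Theorem 3.** *Consider a black-box generator with tolerance at most $1$. If it never fails, then on some instance it makes at least $\lfloor\log n\rfloor-4$ calls in expectation. If it succeeds with probability at least $1/2$, then on some execution it makes more than $\lfloor\log n\rfloor-4$ calls.*

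Thus Theorem 1 is optimal for $k=1$ up to an additive constant, and so is Theorem 2 for each fixed $\varepsilon$.

A *cell generator* is a black-box generator that uses only queries $\mathsf{Cell}(C,\tau)$. It may choose the cells and thresholds adaptively and in any way, but it learns nothing from an overfull cell except that it overflowed. Both of our algorithms are cell generators.

**Theorem 4.** *There is an absolute constant $c>0$ with the following property. Suppose a cell generator has tolerance $\varepsilon\in[0,1/2]$, succeeds with probability at least $1/2$, and never makes more than $Q$ solver calls. Then*
$$Q\ge c\,\min\{n,\ (\log(1/\varepsilon))^{1/4}\}.$$
*In particular, an exactly uniform cell generator has $Q\ge cn$.*

So the expectation in Theorem 1 cannot be replaced by a worst-case bound within this model, even if failure is allowed. The cost in Theorem 2 also cannot be made independent of $\varepsilon$.

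## 6. Conclusion

Random XOR constraints suffice for exactly uniform generation, and the optimal expected number of solver calls for one witness is $\log n+\Theta(1)$ in the sense of Theorems 1 and 3. For cell generators, exactness separates expected and worst-case cost exponentially. Two questions remain open. One is to close the gap between the dependence on $\varepsilon$ in Theorems 2 and 4. The other is whether Theorem 4 extends to generators that use the witnesses found in overfull cells.

## APPENDIX

### A. Proof of Theorem 1

We use $N\le2^\ell<2N$ throughout. The first lemma collects the estimates on random cells.

**Lemma 1.** *For $j\ge0$ and $y\in R$,*
$$p_j(y)\ge1-N2^{-j},\qquad 1-N2^{-j}\le e_j\le 2^j/N.$$
*For integers $d\ge1$, the variable $L=\mathsf{Depth}(H)$ satisfies*
$$\Pr[L\ge\ell+d]\le2^{-d},\qquad \Pr[L\le\ell-d]\le4\cdot2^{-d}.$$

*Proof.* Each $x\neq y$ lies in $C_j(H,y)$ with probability $2^{-j}$, and each $x$ lies in $C_j(H)$ with probability $2^{-j}$. Union bounds give the two lower bounds. The variable $|R\cap C_j(H)|$ has mean $N2^{-j}$. By pairwise independence, its variance is at most its mean. Chebyshev's inequality then gives $e_j\le2^j/N$.

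If $L\ge\ell+d$, then $C_{\ell+d}(H)$ is not vacant, which has probability at most $N2^{-\ell-d}\le 2^{-d}$. If $L\le\ell-d$, then $C_{\ell-d+1}(H)$ is vacant, which has probability at most $2^{\ell-d+1}/N\le4\cdot2^{-d}$. ∎

For the next two lemmas, fix any integer $m\ge0$ and put $D=\max(0,\ell-m)$.

**Lemma 2.** *$\mathsf{Propose}(m)$ returns each $y\in R$ with probability $2^{-m}b_y$. It makes at most $2(D+3)$ calls in expectation.*

*Proof.* The event $y\in C_j(H)$ has probability $2^{-j}$ and is independent of the linear parts of the $h_i$. On this event, $C_i(H)=C_i(H,y)$ for all $i\le j$, and these cells are determined by the linear parts. Hence $y$ is returned at level $m$ with probability $2^{-m}p_m(y)$.

It is returned at a level $j>m$ exactly when $y\in C_j(H)$, and $C_j(H,y)$ isolates $y$ while $C_{j-1}(H,y)$ does not. The cells are nested, so this has probability $2^{-j}(p_j(y)-p_{j-1}(y))$. Summing over levels gives
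$$2^{-m}p_m(y)+\sum_{j>m}2^{-j}\bigl(p_j(y)-p_{j-1}(y)\bigr)=\sum_{j\ge m}2^{-j-1}p_j(y)=2^{-m}b_y .$$

Level $j+1$ is visited only if $C_j(H)$ is not vacant. The expected number of levels visited is thus at most $1+\sum_{j\ge m}\min(1,N2^{-j})\le D+3$. Each level costs at most two calls. ∎

The next lemma makes the division valid whatever the value of $m$.

**Lemma 3.** *For every $y\in R$, we have $b_y\ge2^{-D-2}$ and $2^{-D-10}\le a\le b_y/8$.*

*Proof.* If $g\ge D+1$, then $m+g\ge\ell+1$. By Lemma 1, both $p_{m+g}(y)$ and $e_{m+g}$ are then at least $1/2$. Since $\Pr[G\ge D+1]=2^{-D-1}$, we obtain $b_y\ge2^{-D-2}$ and $128a\ge2^{-D-3}$.

If $g<D$, then $m=\ell-D$, and Lemma 1 gives $e_{m+g}\le2\cdot2^{g-D}$. Therefore
$$128a\le\sum_{g<D}2^{-g-1}\cdot4\cdot4^{g-D}+\Pr[G\ge D]\le3\cdot2^{-D}\le12\,b_y .$$
It follows that $a\le b_y/8$. ∎

For completeness, we analyse our variant of Huber's factory [10, 11].

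**Lemma 4.** *Let coins $A$ and $B$ have biases $a$ and $b$ with $0<a\le b/8$. Then $\mathsf{Quotient}(A,B)$ returns $1$ with probability exactly $a/b$, and uses $O(1/b)$ flips in expectation.*

*Proof.* At all times $\gamma\le\prod_{i\ge1}(1+2^{-i})<3$, so $x=\gamma a/b$ is less than $1/2$. Call the period during which the counter has value $i$ *phase $i$*.

One execution of lines 3–4 increases $r$ in expectation by
$$\frac b{2\gamma}-\frac a2=\frac b{2\gamma}(1-x)\ge \frac b{12}.$$
During phase $i$ we have $0\le r\le4^{i+1}$. By optional stopping, the phase uses at most $12\cdot4^{i+1}/b$ flips in expectation once it has begun. For $i\ge1$, the run survives line 8 at the start of phase $i$ with probability $(1+2^{-i})^{-4^i}\le2^{-2^i}$. Summing over phases gives $O(1/b)$ expected flips. In particular, the procedure halts almost surely.

Define $\Phi=x^r$ while the procedure is running, and let $\Phi$ be the returned value afterwards. The two definitions agree when $r$ reaches $0$. Lines 3–4 change $\Phi$ in expectation by
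$$\frac a2(x^{r-1}-x^r)+\frac b{2\gamma}(x^{r+1}-x^r)=\frac{x^{r-1}(1-x)}2\Bigl(a-\frac{bx}\gamma\Bigr)=0 .$$
Lines 7–8 multiply $\Phi$ by $(1+2^{-i})^r$ with probability $(1+2^{-i})^{-r}$, and otherwise set it to $0$. Thus $\Phi$, observed after each pass through the loop, is a martingale with values in $[0,1]$. It starts at $a/b$ and ends at the returned value. ∎

**Proof of Theorem 1.** Condition on $m$, and call one execution of lines 6–7 of Algorithm 1 an *attempt*. By Lemmas 2–4, an attempt outputs a given $y\in R$ with probability
$$2^{-m}b_y\cdot\frac a{b_y}=2^{-m}a>0 .$$
This does not depend on $y$, and attempts are independent. The outputs are therefore independent and uniform given $m$, and hence also unconditionally.

By Lemma 3, an attempt succeeds with probability
$$N2^{-m}a\ge2^{\ell-m-D-11}=2^{-11-\max(0,m-\ell)}.$$
By Lemmas 2–4, it makes $O(2^D)$ calls in expectation. Wald's identity bounds the expected cost per output by $O(2^{|m-\ell|})$.

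If $|m-\ell|\ge d\ge1$, then at least two of $L_1,L_2,L_3$ differ from $\ell$ by at least $d$. By Lemma 1, this has probability at most $3(5\cdot2^{-d})^2$. Hence $\mathbb E\,2^{|m-\ell|}=O(1)$, and lines 5–7 make $O(k)$ calls in expectation.

Line 2 makes at most $\lceil\log(n+1)\rceil\le\log n+1$ calls. Line 3 makes at most $|L_2-L_1|+|L_3-L_1|+4$ calls, whose expectation is $O(1)$ by Lemma 1.

For the running time, note that the levels queried have geometric tails beyond $n$. The auxiliary arithmetic for a step in phase $i$ of $\mathsf{Quotient}$ takes expected time $2^{O(i)}$, and that phase is reached with probability at most $2^{-2^i}$ for $i\ge1$. The same summations therefore give expected time $k\cdot\mathrm{poly}(n,|F|)$. ∎

### B. Proof of Theorem 2

Put $\eta=2^{-(s/2-2)t}$, so that $\eta\le2^{-17}\varepsilon$. The minimality of $s$ gives $t\log t=O(\Lambda)$, and so $t=O(\Lambda/\log\Lambda)$. A round makes at most $6t$ calls. This proves the bound on the cost.

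Condition on $j$, and put $\xi=2^j/N$ and $\lambda=N2^{-m}=1/(\xi t)$. Let $\pi$ be the probability of passing line 4. By Lemma 1,
$$\pi\le\binom{2t}{t}e_j^t\le(4\xi)^t .$$
A random cell of level $m$ isolates some witness with probability $\sigma=2^{-m}\sum_yp_m(y)\le\lambda$. Line 5 therefore selects $y$ with probability $\kappa2^{-m}p_m(y)$, where $\kappa=\sum_{i=0}^{t-1}(1-\sigma)^i\le t$.

Let $\alpha_y$ be the probability that lines 6–7 accept $y$, and let $\theta\le2^{14}$ be the expected number of rounds started. Then
$$\Pr[\text{output}=y\mid j]=\theta\pi\kappa\,2^{-m}p_m(y)\alpha_y ,\tag{1}$$
where $\theta$, $\pi$ and $\kappa$ do not depend on $y$. Call $j$ *regular* if $\xi\ge2^{-s}$.

*Regular levels.* Write $p=p_m(y)$. Then $1-p\le\lambda\le2^{-s}$. Since $X$ is binomial with parameters $t-1$ and $p$,
$$p\,\mathbb E\Bigl[\frac t{X+1}\Bigr]=1-(1-p)^t .$$
The cap at $1$ in line 7 matters only if more than $t/2$ of the tests in line 6 fail. This has probability at most $2^t\lambda^{t/2}$, and the cap removes at most $t/2$. Consequently
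$$1\ge2p\alpha_y\ge1-\lambda^t-t2^t\lambda^{t/2}\ge1-4^t2^{-st/2}=1-\eta .$$
Thus (1) lies in $[(1-\eta)c_j,\,c_j]$, where $c_j=\theta\pi\kappa2^{-m-1}$.

*Irregular levels.* Since $t2^{-m}=1/(\xi N)$ and $\xi<2^{-s}$, the quantity (1) is at most
$$\frac{2^{14}\cdot4(4\xi)^{t-1}}N\le\frac{2^{14}\cdot 2^{2-(s-2)(t-1)}}N\le\frac{2^{14}\eta}N .$$

*Success probability.* By Lemma 1, with probability at least $3/4$ we have $\ell+3\le j\le\ell+9$. In that case $8\le\xi\le2^{10}$, so $j$ is regular and $e_j\ge7/8$. Markov's inequality, applied to the number of non-vacant cells in line 4, gives $\pi\ge3/4$. Also $\kappa\ge t(1-t\sigma)\ge t/2$.

A round then succeeds with probability at least
$$N\pi\kappa2^{-m}\frac{1-\eta}2\ge\frac{3(1-\eta)}{16\xi}\ge2^{-13}.$$
So the probability that $j$ is regular and the algorithm succeeds is at least $\frac34(1-e^{-2})>0.64$.

*Tolerance.* Let $\bar c=\sum_{j\text{ regular}}\Pr[j]\,c_j$. The last bound shows that $N\bar c\ge1/2$. Every witness is therefore output with probability between $(1-\eta)\bar c$ and
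$$\bar c+2^{14}\eta/N\le(1+2^{15}\eta)\bar c .$$
Any two of these probabilities have ratio at most $(1+2^{15}\eta)/(1-\eta)\le1+2^{17}\eta\le1+\varepsilon$. This implies tolerance $\varepsilon$. ∎

### C. Proof of Theorem 3

Identify $\{0,1\}^n$ with the integers below $2^n$. Let $R_i=\{0,\dots,2^i-1\}$ for $i\ge0$, and $R_i=\emptyset$ for $i<0$. Choose $i$ uniformly from $\{1,\dots,n\}$, take $R=R_i$, and let the solver always return the least solution.

A call with constraint $\psi$ now has at most two possible answers: the least string satisfying $\psi$, or "unsatisfiable". With its random bits fixed, the generator is therefore a binary decision tree. Let $Q$ be its number of calls. Fix $d\ge1$ and put $q=\lfloor\log n\rfloor-d$.

The tree has at most $2^q$ leaves of depth at most $q$. The output at a leaf lies in $R_i\setminus R_{i-d}$ for at most $d$ values of $i$. Hence the probability that $Q\le q$ and the output lies in $R_i\setminus R_{i-d}$ is at most $d2^q/n\le d2^{-d}$. Since the tolerance is at most $1$, the output lies in $R_{i-d}$ with probability at most $2\cdot2^{-d}$. So
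$$\Pr\bigl[\text{success and }Q\le\lfloor\log n\rfloor-d\bigr]\le(d+2)2^{-d}.$$

If the generator never fails, summing over $d\ge1$ gives $\mathbb E\,Q\ge\lfloor\log n\rfloor-4$. For the second statement, take $d=4$ and note that $6/16<1/2$. ∎

### D. Proof of Theorem 4

We view output probabilities as polynomials in the indicator variables of $R$, and split each polynomial according to the large subspaces covered by its monomials. Uniformity must then hold for each part separately, which will force the success probability to be small.

For a multilinear polynomial $g$, let $\|g\|_1$ be the sum of the absolute values of its coefficients. Let $\|g\|_\infty$ be its largest absolute value on Boolean inputs. The following lemma is elementary; see [14] for bounds of a similar form for Boolean functions.

**Lemma 5.** *If $g$ has $v$ variables and fewer than $2^{r+1}$ monomials, where $r\ge0$ is an integer, then $\|g\|_1\le(2v+1)^r\|g\|_\infty$.*

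*Proof.* The cases $v=0$ and $r=0$ are immediate. Otherwise, normalize so that $\|g\|_\infty\le1$, and write $g=g_0+u_vg_1$. Then $g_0$ and $g_0+g_1$ are bounded by $1$, and $g_1$ is bounded by $2$. All three have fewer than $2^{r+1}$ monomials, and one of $g_0,g_1$ has fewer than $2^r$.

If that one is $g_1$, use $\|g\|_1=\|g_0\|_1+\|g_1\|_1$. If it is $g_0$, use $\|g\|_1\le\|g_0+g_1\|_1+2\|g_0\|_1$. In both cases, induction on $v$ gives
$$\|g\|_1\le(2v-1)^r+2(2v-1)^{r-1}\le(2v+1)^r .$$
∎

Fix $q\ge1$. For $A\subseteq\mathbb F_2^n$, let $\mathrm{core}(A)$ be the union of all $2q$-dimensional affine subspaces contained in $A$.

**Lemma 6.** *Let $A$ and $A'$ each be a union of at most $q$ cells. If $|A\setminus A'|\le q$ and $|A'\setminus A|\le q$, then $\mathrm{core}(A)=\mathrm{core}(A')$.*

*Proof.* Let $V\subseteq A$ be an affine subspace of dimension $2q$, and suppose that some $x\in V$ lies outside $A'$. For each of the cells forming $A'$, choose a defining equation that $x$ violates. Over $\mathbb F_2$, violating an affine equation is itself an affine condition. The points of $V$ that violate all the chosen equations thus form a nonempty affine subspace of dimension at least $q$, disjoint from $A'$. This gives $|A\setminus A'|\ge2^q>q$, a contradiction. Hence $V\subseteq A'$, and the lemma follows by symmetry. ∎

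**Proof of Theorem 4.** A generator that makes no calls cannot succeed on two different singletons, so $Q\ge1$. Modify the generator to query $\mathsf{Cell}(\{y\},2)$ just before it outputs $y$. Its cost is then at most $q=Q+2$, where $3\le q\le3Q$.

If $n<8q$, we are done. Otherwise, restrict attention to sets $R$ inside a fixed subspace of dimension $8q$. Cells meet this subspace in cells, so we may assume $n=8q$. It remains to prove $\varepsilon\ge2^{-O(q^4)}$. Write $f_y(R)$ for the probability of output $y$ on $R$.

*Step 1: expanding the runs.* Fix the random bits. Consider a complete run that occurs for some nonempty $R$ and outputs $y$. Let its queries be $(C_i,\tau_i)$; there are at most $q$ of them. The indicator that a set $R$ produces this run is a product with one factor per query. An answer $T_i$ contributes $\mathbf 1[R\cap C_i=T_i]$, and an overflow contributes
$$1-\sum_{T_i\subseteq C_i,\ |T_i|<\tau_i}\mathbf 1[R\cap C_i=T_i].$$

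Expand the product. In each resulting term, mark a query as *listed* if it did not overflow. Mark an overflowing query as *ignored* if we took the $1$, and as *inspected* if we took a summand. Each term that is not identically zero has the form
$$\pm\mathbf 1[R\cap A=T],$$
where $A$ is the union of the listed and inspected cells and $T$ is the union of their sets $T_i$. Each $|T_i|$ is at most the cost of its query, so $|T|\le q$. The final query ensures that $y\in T$.

For $K\subseteq\mathbb F_2^n$, let $f_y^K(R)$ be the expectation, over the random bits, of the sum of all terms that have output $y$ and $\mathrm{core}(A)=K$. Then $f_y=\sum_Kf_y^K$ on nonempty sets $R$.

*Step 2: each part is nearly uniform.* Fix $y\ne z$ and consider only sets $R$ that contain both. Use the variables $u_x=\mathbf 1[x\notin R]$ for $x\notin\{y,z\}$. A term either vanishes on all such sets or equals
$$\pm\prod_{x\in A\setminus T}u_x\prod_{x\in T\setminus\{y,z\}}(1-u_x).$$
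Each of its monomials has a variable set $M$ with $A\setminus T\subseteq M\subseteq A$. If terms with sets $A$ and $A'$ share a monomial, then $|A\setminus A'|\le q$ and $|A'\setminus A|\le q$. By Lemma 6, they have the same core. Thus the polynomials $f_y^K-f_z^K$, for different $K$, have no monomial in common.

There are at most $2^{n(n+1)}$ cells, and each $M$ is a union of at most $q$ cells with at most $q$ points removed. So $f_y-f_z$ has at most $2^{q(n+1)^2}$ monomials. The tolerance and $|R|\ge2$ give $\|f_y-f_z\|_\infty\le\varepsilon$. By Lemma 5, for every $R$ containing $y$ and $z$,
$$\sum_K|f_y^K(R)-f_z^K(R)|\le\|f_y-f_z\|_1\le W\varepsilon,\qquad W=(2^{n+1}+1)^{q(n+1)^2}.\tag{2}$$

*Step 3: outputs outside the core are rare.* Let $\beta(R)$ be the expected number of terms that are nonzero at $R$ and whose output lies outside $\mathrm{core}(A)$. Then
$$\sum_K\sum_{z\in R\setminus K}|f_z^K(R)|\le\beta(R).\tag{3}$$

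Choose $R$ by including each point independently with probability $\delta=4q/2^n$. Fix the random bits and one of the $3^q$ sequences of $q$ marks. At most one term whose marks form a prefix of this sequence is nonzero at $R$. It is found by simulating the generator as follows. Read $R\cap C_i$ at listed and inspected queries, and answer "overflow" at ignored and inspected queries. Stop if a set that is read has size at least $\tau_i$, or if the answers no longer form a prefix of a possible run.

Suppose the output of this term lies outside $\mathrm{core}(A)$. The first cell read that contains the output then has dimension less than $2q$. So at some step, a cell with fewer than $4^q$ points contains a witness at a position not previously read. Given the past, each unread point belongs to $R$ with probability $\delta$. This event therefore has probability at most $q4^q\delta$. Summing over the sequences of marks, and using $n=8q$ and $q\ge3$,
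$$\mathbb E\,\beta(R)\le3^q\,q\,4^q\delta=4q^2(3/64)^q<1/16 .$$

By Markov's inequality, $\Pr[\beta(R)>1/8]<1/2$. By Chebyshev's inequality, $\Pr[|R|<2q]\le1/q\le1/3$. We may therefore fix a set $R$ with $|R|\ge2q$ and $\beta(R)\le1/8$.

*Step 4: bounding the success probability.* A term with core $K$ can be nonzero at $R$ only if $R\cap K\subseteq R\cap A=T$. Hence only sets $K$ with $|R\cap K|\le q$ contribute, and for these $|R\setminus K|\ge|R|/2$. For such a $K$ and any $y\in R$, averaging over $z\in R\setminus K$ gives
$$f_y^K(R)\le\frac2{|R|}\sum_{z\in R\setminus K}\Bigl(|f_z^K(R)|+|f_y^K(R)-f_z^K(R)|\Bigr).$$
Summing over $y$ and $K$, and applying (2) and (3),
$$\frac12\le\sum_{y\in R}f_y(R)\le2\beta(R)+2|R|W\varepsilon\le\frac14+2^{n+1}W\varepsilon .$$
Thus $\varepsilon\ge2^{-n-3}/W=2^{-O(q^4)}$, as required. ∎
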